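\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=21cm,centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\edge}{\mathrm{e}}
\newcommand{\vv}{\mathrm{v}}

\title{Normalized solutions of $L^2$-supercritical NLS equations on metric
graphs with localized nonlinearities: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Borthwick, Chang, Jeanjean and Soave proved that the
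$L^2$-supercritical nonlinear Schr\"odinger equation on a noncompact metric
graph, with the nonlinearity acting on the compact core, has a positive
solution of every mass. We give a short proof of their theorem. It combines
the classical mountain pass theorem, applied after a quadratic penalization of
the excess mass, with an a priori estimate obtained by integrating the
equation along each edge. It uses no monotonicity trick, Morse index or
blow-up analysis.
\end{abstract}

\medskip

{\small\noindent Keywords: Nonlinear Schr\"odinger equations; Prescribed mass;
Metric graphs; Penalization; A priori estimates.}

\section{Introduction and main result}\label{sec:intro}

We consider the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:nls}
-u''+\lambda u=\kappa(x)|u|^{p-2}u
\end{equation}
on a noncompact metric graph $\cG$, with Kirchhoff vertex conditions, in the
\emph{$L^2$-supercritical} range $p>6$. The coefficient $\kappa$ equals $1$ on
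the \emph{compact core} $\cK$, the union of the bounded edges, and $0$
elsewhere. The number $\lambda$ is one of the unknowns, while the mass
\begin{equation}\label{eq:mass}
\int_\cG|u|^2\,dx=\mu>0
\end{equation}
is given. Such \emph{normalized solutions} are the critical points, subject to
\eqref{eq:mass}, of the energy
\[
E(u)=\frac12\int_\cG|u'|^2\,dx-\frac1p\int_\cK|u|^p\,dx .
\]

Equation \eqref{eq:nls} models a nonlinear network attached to linear leads
\cite{GSD}. Its normalized solutions were studied in \cite{ST,T} for $p<6$ and
in \cite{DT} for $p=6$. When $p>6$, the energy has no lower bound under
\eqref{eq:mass}, and the dilations which produce bounded Palais--Smale
sequences in $\R^N$ \cite{J} do not act on a graph. Existence for every mass
was nevertheless established by Borthwick, Chang, Jeanjean and Soave
\cite{BCJS}, following the work \cite{CJS} on compact graphs. Their proof has
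two substantial ingredients. The first is the abstract theorem of
\cite{BCJS-abs}, a constrained monotonicity trick which yields bounded
Palais--Smale sequences with an approximate Morse index bound. The second is a
blow-up analysis of solutions with bounded Morse index. The later extensions
to infinitely many solutions \cite{CGJT} and to equations with a potential
\cite{PG} rest on the same two ingredients, and the blow-up analysis is
developed in general form in \cite{CDGJT}. Our purpose is to prove the theorem
of \cite{BCJS} with neither of them.

\subsection*{Notation and main result}

In what follows $\cG$ is a connected metric graph with finitely many edges.
A bounded edge $\edge$ is identified with $[0,\ell_\edge]$, $\ell_\edge>0$, and
an unbounded one, called a half-line, with $[0,+\infty)$. Loops and multiple
edges are allowed. We assume that there is at least one edge of each kind,
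that is, $\cG$ is noncompact and $\cK$ is non-empty. The space $H^1(\cG)$
consists of the continuous functions $u:\cG\to\R$ which are of class $H^1$ on
each edge, with norm $\|u\|^2=\int_\cG(|u'|^2+u^2)\,dx$. We write
$H^1_\mu(\cG)$ for the subset defined by \eqref{eq:mass}. The problem to be
solved is
\begin{equation}\label{eq:pb}
\begin{cases}
-u''+\lambda u=\kappa(x)|u|^{p-2}u&\text{on each edge},\\
\sum_{\edge\succ\vv}u_\edge'(\vv)=0&\text{at each vertex }\vv,
\end{cases}
\end{equation}
where the sum is that of all the outgoing derivatives of $u$ at $\vv$.

\begin{theorem}[{\cite[Theorem 1.1]{BCJS}}]\label{thm:main}
Let $\cG$ be as above, $p>6$ and $\mu>0$. Then there exist $\lambda>0$ and a
positive function $u\in H^1_\mu(\cG)$ solving \eqref{eq:pb}. Moreover, $u$ is a
critical point of $E$ on $H^1_\mu(\cG)$ and $E(u)>0$.
\end{theorem}

The proof has two steps. In the first we drop the constraint and add to the
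energy the penalty $\frac\rho4[(\int_\cG u^2\,dx-\mu)^+]^2$, where $\rho\ge1$
and $s^+=\max\{s,0\}$. The penalty has degree $4<p$ in $u$, so Palais--Smale
sequences are bounded by the usual argument of Ambrosetti and Rabinowitz
\cite{AR}. This replaces the monotonicity trick. The role of the multiplier is
played by $\lambda=\rho(\int_\cG u^2\,dx-\mu)^+$, which is nonnegative by
definition. This replaces the Morse index argument by which its sign is found
in \cite{BCJS}. The mountain pass theorem then gives a positive solution of
mass $\mu+\lambda/\rho$.

In the second step we show that $\lambda$ stays bounded as $\rho\to+\infty$.
On each bounded edge the equation has a first integral $H_\edge$, and
\[
\Big(1-\frac6p\Big)\int_\cK u^p\,dx
=4E(u)-\sum_{\edge\subset\cK}\ell_\edge H_\edge .
\]
By integrating $(u'/u)'$ over $\edge$, we bound $-H_\edge$ from above by a
sublinear function of $\int_\cK u^p\,dx$. This replaces the blow-up analysis.

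\begin{remark}\label{rem:credit}
Several of these ideas have a history. Quadratic penalties go back to Courant
\cite{C}. Unconstrained penalizations were used to find normalized solutions
by Esteban and S\'er\'e \cite{ES} and by Buffoni, Esteban and S\'er\'e
\cite{BES}, and recently on bounded domains \cite{AHJ} and on metric graphs
\cite{dAHJ}. In those works the penalty is a barrier, defined only below the
prescribed mass. For $p>6$, the existence results of \cite{dAHJ} concern small
masses and require the linear operator to have a ground state, which is not
the case here. Relaxing the constraint to an inequality in order to get the
sign of the multiplier is an idea found in \cite{BM,MS}. The Pohozaev-type
identity displayed above is also known: see \cite[Section 3]{CGJT}, where ODE
arguments serve to treat solutions with $\lambda=0$, and see \cite{GW} for
other ODE estimates on edges. What is new, to our knowledge, is the estimate in
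Proposition \ref{prop:apriori} and its combination with the quadratic penalty.
\end{remark}

\begin{remark}
Proposition \ref{prop:apriori} applies to all positive solutions, whatever
their Morse index. On the other hand, the methods of \cite{BCJS,CDGJT} also
describe the shape of solutions of bounded index as $\lambda\to+\infty$. That
information is not part of Theorem \ref{thm:main}, and we do not recover it.
\end{remark}

Section \ref{sec:prelim} collects some standard facts. In Section
\ref{sec:pen} we solve the penalized problems. Section \ref{sec:proof} contains
the a priori estimate and the proof of Theorem \ref{thm:main}.

\section{Some preliminary results}\label{sec:prelim}

Apart from basic facts on Sobolev spaces and ODEs, the only result we quote is
the mountain pass theorem \cite{AR}, in the form given in
\cite[Theorem 2.10]{W}.

\begin{theorem}\label{thm:mp}
Let $X$ be a Banach space and $J\in C^1(X,\R)$ with $J(0)=0$. Suppose that
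$J(u)\ge\alpha>0$ whenever $\|u\|_X=r$, and that $J(w)\le0$ for some $w$ with
$\|w\|_X>r$. Let
\[
c=\inf_\gamma\max_{t\in[0,1]}J(\gamma(t))\ge\alpha,
\]
where $\gamma$ ranges over the continuous paths from $0$ to $w$. If every
sequence with $J(u_n)\to c$ and $J'(u_n)\to0$ has a convergent subsequence,
then $c$ is a critical value of $J$.
\end{theorem}

From now on $p>6$ and $\mu>0$ are fixed. For $u\in H^1(\cG)$ we set
\[
T(u)=\int_\cG|u'|^2\,dx,\qquad M(u)=\int_\cG u^2\,dx,\qquad
P(u)=\int_\cK(u^+)^p\,dx .
\]
Every point of $\cG$ is joined to infinity by an injective path. Integrating
$(u^2)'$ along such a path gives
\begin{equation}\label{eq:sup}
\|u\|_{L^\infty(\cG)}^2\le2\sqrt{M(u)T(u)} .
\end{equation}
The next lemma is standard, and a similar argument appears in \cite{BCJS}.

\begin{lemma}\label{lem:pos}
Let $\lambda\ge0$ and $u\in H^1(\cG)\setminus\{0\}$ satisfy
\begin{equation}\label{eq:weak}
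\int_\cG(u'\varphi'+\lambda u\varphi)\,dx=\int_\cK(u^+)^{p-1}\varphi\,dx
\qquad\text{for all }\varphi\in H^1(\cG).
\end{equation}
Then $u$ is a positive solution of \eqref{eq:pb}, $\lambda>0$, and
$u(x)=u(0)e^{-\sqrt\lambda\,x}$ on each half-line. Moreover,
\begin{equation}\label{eq:nehari}
T(u)+\lambda M(u)=P(u).
\end{equation}
\end{lemma}

\begin{proof}
The choice $\varphi=u$ gives \eqref{eq:nehari}. The choice
$\varphi=\min\{u,0\}$ gives $T(\varphi)=0$, so $u\ge0$ by \eqref{eq:sup}. As
usual, \eqref{eq:weak} then implies that $u$ is $C^2$ on each edge and solves
\eqref{eq:pb}. If $u(x_0)=0$, the outgoing derivatives at $x_0$ are nonnegative
and have sum zero, so they all vanish. By uniqueness for the Cauchy problem,
$u=0$ on every edge containing $x_0$. The zero set of $u$ is therefore open and
closed, and hence empty. Finally, on a half-line $u$ is a positive $L^2$
solution of $u''=\lambda u$. It cannot be affine, so $\lambda>0$ and
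$u(x)=u(0)e^{-\sqrt\lambda\,x}$.
\end{proof}

\section{Mountain pass solutions for penalized problems}\label{sec:pen}

For $\rho\ge1$ and $u\in H^1(\cG)$, define
\[
J_\rho(u)=\frac12T(u)-\frac1pP(u)+\frac\rho4\big[(M(u)-\mu)^+\big]^2,
\qquad \Lambda_\rho(u)=\rho\,(M(u)-\mu)^+ .
\]
The last term of $J_\rho(u)$ equals $\frac14\Lambda_\rho(u)(M(u)-\mu)$. The
functional $J_\rho$ is of class $C^1$ on $H^1(\cG)$, and
\begin{equation}\label{eq:deriv}
J_\rho'(u)\varphi=\int_\cG\big(u'\varphi'+\Lambda_\rho(u)\,u\varphi\big)\,dx
-\int_\cK(u^+)^{p-1}\varphi\,dx .
\end{equation}
We first check that the mountain pass geometry is uniform in $\rho$. For
$\eps>0$ we use the equivalent Hilbert norm
$\|u\|_\eps=(T(u)+\eps M(u))^{1/2}$.

\begin{lemma}\label{lem:geom}
There exist $\eps,r,\alpha,\beta>0$ and a continuous path in $H^1(\cG)$ from
$0$ to a point $w$ with $\|w\|_\eps>r$ such that, for every $\rho\ge1$,
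\[
J_\rho(w)<0,\qquad J_\rho\le\beta\ \text{ on the path},\qquad
J_\rho(u)\ge\alpha\ \text{ if }\|u\|_\eps=r .
\]
\end{lemma}

\begin{proof}
Take a bounded edge $\edge$ and $0\le v\in C_c^\infty(0,\ell_\edge)$ of mass
$\mu$. For $t\ge1$, the function $v_t(x)=\sqrt t\,v(tx)$ is supported in
$(0,\ell_\edge)$, and we extend it by zero to $\cG$. It has mass $\mu$ and,
since $p>6$,
\[
E(v_t)=\frac{t^2}2T(v)-\frac{t^{p/2-1}}pP(v)\to-\infty
\qquad\text{as }t\to+\infty .
\]
Fix $\tau\ge1$ with $E(v_\tau)<0$ and let $w=v_\tau$. Our path is the segment
from $0$ to $v$, followed by $v_t$ for $1\le t\le\tau$. It consists of
nonnegative functions of mass at most $\mu$, so $J_\rho=E$ along it, and we let
$\beta$ be the maximum of $E$ there.

Now let $r^2=3\eps\mu$ and $\|u\|_\eps=r$. Then $M(u)\le3\mu$ and
$T(u)\le3\eps\mu$, so \eqref{eq:sup} gives $P(u)\le C\eps^{p/4}$ with
$C=C(\cG,p,\mu)$. Moreover, either $T(u)\ge\eps\mu$ or $M(u)\ge2\mu$. Hence
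\[
J_\rho(u)\ge\min\Big\{\frac{\eps\mu}2,\frac{\mu^2}4\Big\}-C\eps^{p/4}=:\alpha .
\]
For $\eps$ small we have $\alpha>0$ and $r^2<T(w)\le\|w\|_\eps^2$.
\end{proof}

The following compactness lemma will be used twice, first with $\rho_n$ constant
and then with $\rho_n\to+\infty$.

\begin{lemma}\label{lem:comp}
Let $\rho_n\ge1$ and $u_n\in H^1(\cG)$ satisfy $J_{\rho_n}(u_n)\to c\in(0,+\infty)$
and $J_{\rho_n}'(u_n)\to0$ in the dual of $H^1(\cG)$. Set
$\lambda_n=\Lambda_{\rho_n}(u_n)$.
\begin{itemize}
\item[(i)] The sequence $\{M(u_n)\}$ is bounded.
\item[(ii)] If $\{\lambda_n\}$ is bounded then, along a subsequence,
$\lambda_n\to\lambda>0$ and $u_n\to u$ strongly in $H^1(\cG)$, where $u$ is a
positive solution of \eqref{eq:pb}.
\end{itemize}
\end{lemma}

\begin{proof}
Computing $pJ_{\rho_n}(u_n)-J_{\rho_n}'(u_n)u_n$, we find
\begin{equation}\label{eq:AR}
\frac{p-2}2\,T(u_n)+\frac{\lambda_n}4\big((p-4)M(u_n)-p\mu\big)
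\le C(1+\|u_n\|),
\end{equation}
with $C$ independent of $n$.

(i) If $M(u_n)\ge4\mu$, then $\lambda_n\ge3\mu$ and
$(p-4)M(u_n)-p\mu\ge(\frac{3p}4-4)M(u_n)\ge\frac12M(u_n)$. For these $n$, the
left-hand side of \eqref{eq:AR} is at least $2T(u_n)+\frac{3\mu}8M(u_n)$, which
bounds $\|u_n\|$. For all other $n$ we have $M(u_n)<4\mu$.

(ii) The second term in \eqref{eq:AR} is now bounded, so by (i) the sequence
$\{u_n\}$ is bounded in $H^1(\cG)$. Along a subsequence,
$\lambda_n\to\lambda\ge0$, and $u_n\to u$ weakly in $H^1(\cG)$ and uniformly on
$\cK$. By \eqref{eq:deriv}, the limit satisfies \eqref{eq:weak}, and
\begin{equation}\label{eq:lim}
2J_{\rho_n}(u_n)\le T(u_n)+\lambda_nM(u_n)
=P(u_n)+J_{\rho_n}'(u_n)u_n\to P(u).
\end{equation}
Thus $P(u)\ge2c>0$ and $u\ne0$. By Lemma \ref{lem:pos}, $u$ is a positive
solution and $\lambda>0$. Finally, \eqref{eq:lim} and \eqref{eq:nehari} give
$\|u_n\|_\lambda^2\to P(u)=\|u\|_\lambda^2$, so the convergence is strong.
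\end{proof}

\begin{proposition}\label{prop:pen}
For every $\rho\ge1$, the functional $J_\rho$ has a critical point $u_\rho$ with
$\alpha\le J_\rho(u_\rho)\le\beta$. It is a positive solution of \eqref{eq:pb}
with multiplier $\lambda_\rho=\Lambda_\rho(u_\rho)>0$, and
\begin{equation}\label{eq:defect}
M(u_\rho)=\mu+\frac{\lambda_\rho}\rho,\qquad
E(u_\rho)=J_\rho(u_\rho)-\frac{\lambda_\rho^2}{4\rho}.
\end{equation}
\end{proposition}

\begin{proof}
In Lemma \ref{lem:comp} with $\rho_n\equiv\rho$, part (i) bounds $\lambda_n$, so
part (ii) applies. Hence $J_\rho$ satisfies the Palais--Smale condition at
every positive level, and Theorem \ref{thm:mp} and Lemma \ref{lem:geom} provide
$u_\rho$. Since $u_\rho\ne0$, Lemma \ref{lem:pos} and \eqref{eq:deriv} show that
it is a positive solution and that $\lambda_\rho>0$. Then \eqref{eq:defect}
follows from the definitions of $\Lambda_\rho$ and $J_\rho$.
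\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to bound $\lambda_\rho$ as $\rho\to+\infty$. The bound comes from the
following estimate.

\begin{proposition}\label{prop:apriori}
There is $C=C(\cG,p)$ such that every positive solution $u\in H^1(\cG)$ of
\eqref{eq:pb} with $\lambda>0$ satisfies
\begin{equation}\label{eq:apriori}
\Big(1-\frac6p\Big)P(u)\le4E(u)
+C\Big(\sqrt{M(u)P(u)}+M(u)P(u)^{1-2/p}\Big).
\end{equation}
\end{proposition}

\begin{proof}
We write $T,M,P$ for $T(u),M(u),P(u)$. Since $u$ satisfies \eqref{eq:weak},
Lemma \ref{lem:pos} applies. By the equation, the function
\begin{equation}\label{eq:H}
|u'|^2-\lambda u^2+\frac2p\,\kappa u^p
\end{equation}
is equal to a constant $H_\edge$ in the interior of each edge $\edge$. On
half-lines $H_\edge=0$, because $u'=-\sqrt\lambda\,u$ there. Integrating
\eqref{eq:H} over $\cG$ and using $\lambda M=P-T$, we obtain
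\begin{equation}\label{eq:poho}
\sum_{\edge\subset\cK}\ell_\edge H_\edge=2T-\Big(1-\frac2p\Big)P
=4E(u)-\Big(1-\frac6p\Big)P .
\end{equation}
So it suffices to estimate $|H_\edge|$ on the bounded edges where $H_\edge<0$.

On such an edge let $z=u'/u$. Dividing \eqref{eq:H} by $u^2$ gives
\[
z^2=\lambda-\frac2p\,u^{p-2}-\frac{|H_\edge|}{u^2},
\]
and in particular $|z|\le\sqrt\lambda$. Therefore, by the equation,
\[
z'=\lambda-u^{p-2}-z^2=\frac{|H_\edge|}{u^2}-\Big(1-\frac2p\Big)u^{p-2}.
\]
We integrate over $\edge$ and use H\"older's inequality:
\[
|H_\edge|\int_\edge u^{-2}\,dx\le2\sqrt\lambda+\int_\edge u^{p-2}\,dx
\le2\sqrt\lambda+\ell_\edge^{2/p}P^{1-2/p}.
\]
Now $\ell_\edge^2\le M\int_\edge u^{-2}\,dx$ by the Cauchy--Schwarz inequality,
and $\lambda M\le P$ by \eqref{eq:nehari}. Multiplying by $M$, we conclude that
\[
\ell_\edge^2\,|H_\edge|\le2\sqrt{MP}+\ell_\edge^{2/p}MP^{1-2/p}.
\]
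Inserting this in \eqref{eq:poho} proves \eqref{eq:apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(u_n,\lambda_n)$ be given by Proposition \ref{prop:pen} with $\rho=n$.
Along a subsequence, $J_n(u_n)\to c\in[\alpha,\beta]$. The masses $M(u_n)$ are
bounded by Lemma \ref{lem:comp}(i), and $E(u_n)\le\beta$ by \eqref{eq:defect}.
Since $p>6$ and the powers of $P$ on the right of \eqref{eq:apriori} are less
than $1$, the sequence $\{P(u_n)\}$ is bounded. So is $\{\lambda_n\}$, because
\[
0<\lambda_n\mu\le\lambda_nM(u_n)\le P(u_n).
\]
By Lemma \ref{lem:comp}(ii), along a further subsequence,
$\lambda_n\to\lambda>0$ and $u_n$ converges in $H^1(\cG)$ to a positive solution
$u$ of \eqref{eq:pb}. Passing to the limit in \eqref{eq:defect}, we get
$M(u)=\mu$ and $E(u)=c>0$. Finally,
$E'(u)\varphi=-\lambda\int_\cG u\varphi\,dx$ for all $\varphi\in H^1(\cG)$, so
$u$ is a critical point of $E$ on $H^1_\mu(\cG)$.
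\end{proof}

\end{document}
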